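\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[top=20truemm, left=20truemm, right=20truemm]{geometry}
\usepackage[all]{xy}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\On}{\mathcal{O}_{n+1}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Mn}{\mathbb{M}_n(\mathcal{O}_\infty)}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ox}{\otimes_X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kir}{\operatorname{Kir}}
\newcommand{\BAut}{\operatorname{BAut}}

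\title{Continuous fields of Cuntz algebras without local triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
T. Sogabe's bijection between the continuous fields of $\On$ and those of $\Mn$ over a finite CW-complex is extended to all separable unital continuous fields over all compact metrizable spaces.
These fields need not be locally trivial, and the extension is a natural bijection between concordance classes.
Over a compact ANR, we refine it to a classification up to isomorphism: an $\Oi$-stable field of $\On$ amounts to a locally trivial field of $\Mn$ together with an $\Oi$-stable field of $\cO_2$.
Both results have versions for every pair of reciprocal Kirchberg algebras.
We also prove that, for every $n$, no natural bijection between the isomorphism classes exists once infinite dimensional base spaces are allowed.
\end{abstract}

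\section{Introduction}
The aim of this paper is to compare the continuous fields of the Cuntz algebra $\On$ with those of $\Mn$ without assuming that the fields are locally trivial or that the base space is finite dimensional.
For a finite CW-complex $X$, T. Sogabe \cite[Th. 3.8]{S1} found a natural bijection
$$T_X : [X, \BAut(\On)]\to [X, \BAut(\Mn)].$$
He later explained it by Spanier--Whitehead duality, and obtained such a bijection for every pair of reciprocal Kirchberg algebras \cite[Th. 1.9]{S2}.

Both theorems are about locally trivial fields.
When $\dim X<\infty$, this is no restriction for $\On$ and $\Mn$, by the work of M. Dadarlat \cite{D1, D2}.
In infinite dimension, the classifying spaces describe only a small part of the fields.
For example, the Hilbert cube $Q$ carries continuum many non-isomorphic fields of $\cO_2$ (see \cite[Ex. 1.2]{D2}), and a fiberwise KK-equivalence over $Q$ need not be invertible.

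We call two fields over $X$ concordant if they are the two ends of a field over $X\times [0,1]$ with the same fiber, and write $\fC_A(X)$ for the set of concordance classes of fields of $A=\On, \Mn$.
Our main theorem gives a natural bijection
$$T_X : \fC_{\On}(X)\to \fC_{\Mn}(X)$$
for every compact metrizable space $X$ (Theorem \ref{main}, Corollary \ref{cuntz}).
The fields are only assumed to be separable and unital.
For a finite CW-complex, concordance is isomorphism and we recover \cite[Th. 3.8]{S1}.
In general, the theorem is not a statement about the classifying spaces, since there can be continuum many concordance classes containing no locally trivial field (Proposition \ref{wild}).

For a compact absolute neighborhood retract (ANR) $X$ of any dimension, we also determine the set $\fF^\infty_A(X)$ of isomorphism classes of $\Oi$-stable fields of $A$ (Theorem \ref{class}).
For the Cuntz algebras, the answer is a natural bijection
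$$\fF^\infty_{\On}(X)\cong [X, \BAut(\Mn)]\times \fF^\infty_{\cO_2}(X)$$
(Corollary \ref{prod}).
Thus the failure of local triviality is measured by a field of $\cO_2$, whatever $n$ is.
Theorems \ref{main} and \ref{class} are proved for all reciprocal pairs.
In that generality we assume Dadarlat's K-theoretic Fell condition, which is automatic for $\On$ and $\Mn$.

The most direct extension of \cite[Th. 3.8]{S1} would be a natural bijection between the isomorphism classes of fields of $\On$ and of $\Mn$ over all compact metrizable spaces.
We disprove this for every $n\geq 1$ (Theorem \ref{nogo2}).
For $\Oi$-stable fields, it fails even if the Hilbert cube is the only base space considered (Theorem \ref{nogo1}).

The idea of dualizing the mapping cone of the unit is due to Sogabe \cite{S2}.
We carry it out after formally inverting the fiberwise KK-equivalences, and show that the resulting category classifies fields up to concordance.
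The return to isomorphism classes rests on a vanishing theorem for $KK_X$ over an ANR (Proposition \ref{vanish}).
It is an analogue of the hypercompleteness of locally constant sheaves \cite[App. A]{L}.
For the relation between C*-algebras over $X$ and sheaves, which motivates our arguments but is not used in them, see \cite{Bu}.

\section{Preliminaries}
\subsection{Notation}
Throughout, $X$ is a compact metrizable space, $n\geq 1$, and all C*-algebras are separable and nuclear.
We put $Q=[0,1]^{\mathbb{N}}$, and identify $I^k=[0,1]^k$ with $\{x\in Q \mid x_i=0 \text{ for } i>k\}$.
We write $SM=C_0(0,1)\otimes M$.
For a $C(X)$-algebra $M$, the ideal over an open set $U$ is $M(U)$, the quotient over a closed set $Z$ is $M|_Z$, and the fiber at $x$ is $M_x$.
The tensor product over $C(X)$ is denoted by $\ox$.
We set $\one=C(X)$, and $F_X=C(X)\otimes F$ for a C*-algebra $F$.
Kasparov's group $\mathcal{R}KK(X;\cdot,\cdot)$ of \cite{Ka} is denoted by $KK_X$, and Kasparov products are written in the order of composition of maps.

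A C*-algebra $F$ is of \emph{finite type} if it satisfies the UCT and has finitely generated K-groups.
It then has a Spanier--Whitehead dual $DF$ of finite type (see \cite{KS}), and $KK_X(F_X, M)=KK(F,M)=K_0(DF\otimes M)$.
Hence, for a closed set $Y\subset X$, we have
\begin{equation}\label{cont}
KK(F, M|_Y)=\varinjlim_Z KK(F, M|_Z),
\end{equation}
where $Z$ runs over the closed neighborhoods of $Y$.

A \emph{field} is a unital continuous $C(X)$-algebra whose fibers are Kirchberg algebras, and it is a field of $A$ if every fiber is isomorphic to $A$.
An \emph{embedding} of fields is a unital $C(X)$-linear $*$-homomorphism.
The unit $u_\A : \one\to\A$ of a field has the mapping cone sequence
$$S\A\xrightarrow{\iota_\A} C_\A\xrightarrow{e_\A}\one\xrightarrow{u_\A}\A,\qquad C_\A=\{f\in C_0((0,1],\A) \mid f(1)\in C(X)\}.$$

\subsection{The category $\T_X$}
Let $\T_X$ be the category of continuous $C(X)$-algebras with the groups $KK_X$ as morphisms.
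A morphism $\sigma$ is a \emph{fiberwise equivalence} if every $\sigma_x$ is a KK-equivalence.
A morphism $\sigma : \A\to\B$ between fields is \emph{unital} if $\sigma u_\A=u_\B$.

\begin{thm}[{\cite{Ki}, \cite[Th. E, G]{G}, \cite[Th. 1.1, 2.5, 2.7]{D2}}]\label{K}
The following hold.

1) For $M\in\T_X$ and $\xi\in K_0(M)$, there are an $\Oi$-stable field $\Kir(M,\xi)$ and a $KK_X$-equivalence $M\to\Kir(M,\xi)$ sending $\xi$ to $[1]_0$.

2) Let $\sigma : \A\to\B$ be a unital morphism between fields, where $\B$ is $\Oi$-stable.
Then $\sigma$ is induced by an embedding.
If $\sigma$ is invertible and $\A$ is also $\Oi$-stable, it is induced by an isomorphism.

3) If $\dim X<\infty$, every fiberwise equivalence in $\T_X$ is invertible, and two fields related by a unital fiberwise equivalence are isomorphic.
\end{thm}
For 1), take the field $M^\sharp$ of \cite[Th. 2.5]{D2} and cut down $M^\sharp\otimes\Oi$ by a full projection of class $\xi$.
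For 2), note that a field is a tight $X$-C*-algebra in the sense of \cite{G}.
Locally trivial fields are $\Oi$-stable, because this property passes to extensions \cite[Th. 4.3]{TW}.

By 1) and 2), every morphism in $\T_X$ is isomorphic to a $*$-homomorphism between continuous algebras.
So $\T_X$ is a triangulated subcategory, with countable direct sums, of the category studied in \cite{MN}.
It is symmetric monoidal under $\ox$, and tensor products and pull-backs are exact.
A continuous $C(X)$-algebra is $C(X)$-nuclear by \cite[Th. 7.2]{Ba}.
The Choi--Effros lifting argument therefore gives a $C(X)$-linear completely positive contractive section for every extension with continuous quotient, and every extension in $\T_X$ yields an exact triangle.

Let $Y$ be a second countable locally compact Hausdorff space.
For a $C_0(Y)$-algebra $E$ and open sets $U, V\subset Y$, we have the Mayer--Vietoris triangle
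$$SE(U\cup V)\to E(U\cap V)\to E(U)\oplus E(V)\to E(U\cup V),$$
which is natural in $E$.
Indeed, the algebra $\{f\in C([0,1],E(U\cup V)) \mid f(0)\in E(U),\ f(1)\in E(V)\}$ is a semisplit extension of $E(U)\oplus E(V)$ by $SE(U\cup V)$, and a partition of unity deforms it onto the constant functions.
We combine this triangle with the following standard induction.

\begin{lem}\label{ind}
Let $\mathfrak{W}$ be a family of open subsets of $Y$ containing the empty set and a basis $\mathfrak{U}$ that is closed under finite intersections.
Assume that $\mathfrak{W}$ is closed under countable disjoint unions, and that $U, V, U\cap V\in\mathfrak{W}$ implies $U\cup V\in\mathfrak{W}$.
Then $\mathfrak{W}$ contains every open set.
\end{lem}
\begin{proof}
Finite unions of members of $\mathfrak{U}$ lie in $\mathfrak{W}$ by induction.
For an open set $W$, choose a proper map $h : W\to[0,\infty)$ and such finite unions $W_k$ with $h^{-1}[k,k+1]\subset W_k\subset h^{-1}(k-\frac12,k+\frac32)$.
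The sets $\bigcup_k W_{2k}$, $\bigcup_k W_{2k+1}$ and their intersection are disjoint unions of members of $\mathfrak{W}$.
\end{proof}

\begin{lem}\label{diag}
There is a functor $M\mapsto M^c$ from $C(X)$-algebras to continuous $C(X)$-algebras, with a natural $C(X)$-linear $*$-homomorphism $m : M^c\to S^2M$, having the following properties.

1) The map $m$ and all its fibers are KK-equivalences. If $M$ is continuous, $m$ is a $KK_X$-equivalence.

2) If a $C(X)$-linear $*$-homomorphism $g : M\to M'$ restricts to a KK-equivalence $M(V)\to M'(V)$ for every open $V$, then $g^c$ is a $KK_X$-equivalence.

Moreover, if $\mathfrak{U}$ is a basis of $X$ closed under finite intersections, the algebras $C_0(U)\otimes G$, with $U\in\mathfrak{U}$ and $G$ a C*-algebra, generate $\T_X$ under exact triangles and countable direct sums.
\end{lem}
\begin{proof}
Consider the $C(X\times X)$-algebra $E=C(X)\otimes M$.
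Every ideal $E(W)$ is a continuous $C(X)$-algebra via the first coordinate, and $E(U\times V)=C_0(U)\otimes M(V)$.
Let $W_0$ be the complement of the diagonal.
Multiplication gives an extension $0\to E(W_0)\to E\to M\to 0$, whose fiber at $x$ is $0\to M(X\setminus\{x\})\to M\to M_x\to 0$.
We define
$$M^c=S\{f\in C_0((0,1],E) \mid f(1)\in E(W_0)\}.$$
The quotient map $E\to M$ induces a surjection $m : M^c\to S^2M$ with the contractible kernel $SC_0((0,1],E(W_0))$, and 1) follows.

For 2), apply Lemma \ref{ind} to the family of open sets $W\subset X\times X$ for which $E(W)\to E'(W)$ is invertible in $\T_X$.
For the last assertion, apply it to the family of those $W$ for which $E(W)$ lies in the subcategory generated by the given algebras.
This subcategory then contains $M^c$, which is isomorphic to $M$ when $M\in\T_X$.
\end{proof}

\subsection{Concordance}
An object of $\T_X$ is \emph{null} if all its fibers are KK-contractible.
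The null objects form a thick tensor ideal, and we denote the Verdier quotient by $\bT_X$ (see \cite[Ch. 2]{N}).
Every morphism of $\bT_X$ has the form $s^{-1}f$ with $f$ in $\T_X$ and $s$ a fiberwise equivalence.
A morphism $f$ of $\T_X$ vanishes in $\bT_X$ exactly when $sf=0$ for some fiberwise equivalence $s$.
Tensor products and pull-backs descend to the quotients, and a morphism of $\bT_X$ is invertible if and only if all its fibers are.

Let $\cS$ be $\T_X$ or $\bT_X$.
An object $M$ is \emph{locally constant in $\cS$} if $X$ is covered by open sets $U$ for which $M(U)\cong F_X(U)$ in $\cS$ with $F$ of finite type.
From now on, $A$ is a unital Kirchberg algebra of finite type.

\begin{dfn}[{cf. \cite[Cor. 2.8]{D2}}]
A field $\A$ of $A$ is a \emph{Fell field} if every point has a closed neighborhood $Z$ with a unital fiberwise equivalence $A_Z\to\A|_Z$.
Two Fell fields of $A$ over $X$ are \emph{concordant} if they are isomorphic to the restrictions to $X\times\{0\}$ and $X\times\{1\}$ of a Fell field of $A$ over $X\times[0,1]$.
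\end{dfn}

\begin{lem}\label{fell}
1) Every field of $\On$ or $\Mn$ is a Fell field.

2) A field of $A$ is a Fell field if and only if it is locally constant in $\bT_X$.
\end{lem}
\begin{proof}
Let $\A$ be a field of $A$ and $x\in X$.
By (\ref{cont}), an isomorphism $A\to\A_x$ extends to a morphism $\sigma : A_Z\to\A|_Z$ over a closed neighborhood $Z$, and $\sigma$ is unital if $Z$ is small.
For $A=\On, \Mn$, the UCT shows that every unital element of $KK(A,A)$ is invertible.
This proves 1).

In 2), a Fell field is clearly locally constant in $\bT_X$.
Conversely, local constancy gives fiberwise equivalences $F_Z\xrightarrow{f} M\xleftarrow{s}\A|_Z$ for small $Z$.
Composing $f$ with a constant KK-equivalence, we may assume $F=A$ and $f_x=s_x\sigma_x$.
By (\ref{cont}), we have $f=s\sigma$ after shrinking $Z$, and then $\sigma$ is a fiberwise equivalence.
\end{proof}

\begin{prop}\label{conc}
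Two Fell fields $\A_0,\A_1$ of $A$ are concordant if and only if there is a unital isomorphism $\A_0\to\A_1$ in $\bT_X$.
\end{prop}
\begin{proof}
Let $\mathcal{E}$ be a concordance.
It is a continuous $C(X)$-algebra with fibers $\mathcal{E}|_{\{x\}\times[0,1]}$.
By Theorem \ref{K}, 3), these are locally trivial, hence trivial, fields over $[0,1]$.
So the two restriction maps $\mathcal{E}\to\A_i$ are fiberwise equivalences, and they preserve the units.

Conversely, write a unital isomorphism as $s_1^{-1}s_0$ with fiberwise equivalences $s_i : \A_i\to M$.
After composing with a further fiberwise equivalence, we may assume that $s_0u_{\A_0}=s_1u_{\A_1}=:\xi$ holds in $\T_X$.
By the Kirchberg--Phillips theorem, $\A=\Kir(M,\xi)$ is a field of $A$.
Theorem \ref{K}, 2) realizes $s_i$ by embeddings $\A_i\subset\A$.
Then
$$\mathcal{E}=\{f\in C([0,1],\A) \mid f(0)\in\A_0,\ f(1)\in\A_1\}$$
is a field of $A$ over $X\times[0,1]$ with ends $\A_0,\A_1$.
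Over $X\times[0,\frac23]$ it contains the pull-back of $\A_0$, over $X\times[\frac13,1]$ it contains that of $\A_1$, and both inclusions are fiberwise equivalences.
Thus $\mathcal{E}$ is a Fell field.
\end{proof}

In particular, concordance is an equivalence relation.
We denote by $\fC_A(X)$ the set of concordance classes of Fell fields of $A$, by $\fF_A(X)$ the set of their isomorphism classes, and by $\fF_A^\infty(X)\subset\fF_A(X)$ the subset of $\Oi$-stable ones.
If $\dim X<\infty$, Theorem \ref{K}, 3), applied over $X$ and $X\times[0,1]$, identifies all three sets with $[X,\BAut(A)]$.

\subsection{Duality}
Let $\cS$ be $\T_X$ or $\bT_X$.
A morphism $\mu : \one\to M\ox D$ is a \emph{duality class}, and $D$ is a \emph{dual} of $M$, if the map
$$\mu_\sharp : \cS(P\ox M,R)\to\cS(P,R\ox D),\qquad f\mapsto (f\otimes\id_D)(\id_P\otimes\mu)$$
is bijective for all $P,R$.
Equivalently, $D$ is a dual of $M$ if some \emph{evaluation} $\epsilon : D\ox M\to\one$ induces bijections in the opposite direction.
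Duality is symmetric in $M$ and $D$, it is preserved by monoidal functors, and $(D,\mu)$ is unique up to unique isomorphism (see \cite[Sec. 1]{DP}).
The next lemma extends \cite[Th. 1.7]{S2} by a gluing argument of the kind used in \cite{BF}.

\begin{lem}\label{dual}
Every locally constant object $M$ of $\cS$ has a dual in $\cS$, and the dual is locally constant.
\end{lem}
\begin{proof}
For an open set $U$, let $\cS_U$ be the full subcategory of the objects $P$ for which $P(U)\to P$ is invertible.
It is symmetric monoidal with unit $C_0(U)$, the functor $R\mapsto R(U)=R\ox C_0(U)$ is monoidal, and
\begin{equation}\label{adj}
\cS(P,R)=\cS(P,R(U))\qquad\text{for } P\in\cS_U.
\end{equation}
If $M(U)\cong F_X(U)$, then $(DF)_X(U)$ is a dual of $M(U)$ in $\cS_U$.
By uniqueness, any dual of $M$ is therefore locally constant.
By compactness, it remains to construct a dual of $M(U\cup V)$ in $\cS_{U\cup V}$ from duals $D_U\in\cS_U$ of $M(U)$ and $D_V\in\cS_V$ of $M(V)$.

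We regard the evaluations as morphisms $\epsilon_U : D_U\ox M\to\one$ and $\epsilon_V : D_V\ox M\to\one$.
Put $W=U\cap V$, and let $a : D_U(W)\to D_U$ be the inclusion.
The uniqueness of duals in $\cS_W$ gives a morphism $b : D_U(W)\cong D_V(W)\to D_V$ with $\epsilon_U(a\otimes\id)=\epsilon_V(b\otimes\id)$.
Take an exact triangle
$$SD\to D_U(W)\xrightarrow{(a,-b)} D_U\oplus D_V\to D.$$
Then $D\in\cS_{U\cup V}$, and $(\epsilon_U,\epsilon_V)$ factors through a morphism $\epsilon : D\ox M\to\one$.
Tensoring with $C_0(U)$ makes $b$ invertible, so $D_U\to D(U)$ is an isomorphism.
In the same way, $D_V\cong D(V)$.
By (\ref{adj}), the map $\cS(P,R\ox D)\to\cS(P\ox M,R)$ induced by $\epsilon$ is bijective for $P\in\cS_U$ and for $P\in\cS_V$.
The Mayer--Vietoris triangle of $P$ and the five lemma give bijectivity for all $P\in\cS_{U\cup V}$.
\end{proof}

\section{The main theorem}
\begin{dfn}\label{rec}
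A field $\B$ is \emph{reciprocal} to a field $\A$ if there is a duality class $\mu : \one\to C_\A\ox\B$ in $\bT_X$ with $(e_\A\otimes\id)\mu=u_\B$.
\end{dfn}
This relation is preserved by pull-backs.
It depends only on the unital isomorphism classes of $\A$ and $\B$ in $\bT_X$, because a unital isomorphism induces an isomorphism of the pairs $(C_\A,e_\A)$.

\begin{lem}\label{sym}
If $\B$ is reciprocal to $\A$, then $u_{\A\ox\B}=0$ in $\bT_X$, and $\A$ is reciprocal to $\B$.
\end{lem}
\begin{proof}
We work in $\cS=\bT_X$.
Put $C=C_{\A\ox\B}$, with the inclusions $i_1 : C\to C_\A\ox\B$ and $i_2 : C\to\A\ox C_\B$.
There is a morphism of exact triangles
$$\xymatrix{
S(\A\ox\B)\ar[r]\ar@{=}[d]&C\ar[r]^{e}\ar[d]^{i_1}&\one\ar[r]\ar[d]^{u_\B}&\A\ox\B\ar@{=}[d]\\
S(\A\ox\B)\ar[r]&C_\A\ox\B\ar[r]&\B\ar[r]&\A\ox\B.
}$$
Since $u_\B$ lifts to $\mu$, we have $u_{\A\ox\B}=0$, and there is $\nu : \one\to C$ with $e\nu=\id$.
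The difference $\mu-i_1\nu$ comes from $S(\A\ox\B)$, so we can correct $\nu$ to have $i_1\nu=\mu$.
The morphism $\mu'=i_2\nu$ satisfies $(\id\otimes e_\B)\mu'=u_\A$.
We show that it is a duality class.

Let $E\subset C_\A\ox C_\B$ consist of the functions in $C_0((0,1]^2,\A\ox\B)$ whose values at the points $(s,t)$ with $\max(s,t)=1$ lie in $C(X)$.
The $*$-homomorphisms $(\id\otimes\iota_\B)\circ Si_1$ and $(\iota_\A\otimes\id)\circ Si_2$ send $h\otimes f\in SC$ to $f(s)h(t)$ and $h(s)f(t)$, respectively.
They take values in $E$, and differ by the automorphism of $E$ which exchanges $s$ and $t$.
The coordinates $(t/(s+t),\max(s,t))$ identify $E$ with $SC$, and turn this automorphism into the reflection of the suspension coordinate, whose class is $-\id$.
Hence
$$(\id\otimes\iota_\B)\circ S\mu=-(\iota_\A\otimes\id)\circ S\mu'.$$
Together with $(\id\otimes e_\B)\mu'=u_\A$ and $(e_\A\otimes\id)\mu=u_\B$, this shows that the diagram
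$$\xymatrix@C=16pt{
\cS(P\ox\A,R)\ar[r]\ar[d]^{\mu'_\sharp}&\cS(P,R)\ar[r]\ar@{=}[d]&\cS(P\ox C_\A,R)\ar[r]\ar[d]^{\mu_\sharp}&\cS(SP\ox\A,R)\ar[d]^{\mu'_\sharp}\\
\cS(P,R\ox C_\B)\ar[r]&\cS(P,R)\ar[r]&\cS(P,R\ox\B)\ar[r]&\cS(SP,R\ox C_\B)
}$$
commutes up to sign for all $P,R$.
The rows are parts of the long exact sequences of the two mapping cones, so $\mu'_\sharp$ is bijective by the five lemma.
\end{proof}

Over a point, $A$ has a reciprocal algebra $B$, which is of finite type and unique up to isomorphism.
It satisfies $B\sim_{KK}DC_A$ and, by Lemma \ref{sym}, $A\sim_{KK}DC_B$.
Thus it is the reciprocal algebra of \cite[Def. 1.1, Th. 1.2, 1.4]{S2}.
For $A=\On$, the pair $(C_A,e_A)$ is KK-equivalent to $(\mathbb{C},n)$, and $B=\Mn$.

\begin{lem}\label{exist}
Every Fell field $\A$ of $A$ has a reciprocal field.
The fields reciprocal to $\A$ are Fell fields of $B$, and they form one concordance class.
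\end{lem}
\begin{proof}
A unital fiberwise equivalence $A_Z\to\A|_Z$ can be completed to a morphism of the mapping cone triangles, which gives a fiberwise equivalence $(C_A)_Z\to C_\A|_Z$.
So $C_\A$ is locally constant in $\bT_X$, and Lemma \ref{dual} provides a duality class $\mu : \one\to C_\A\ox D$.
Write $(e_\A\otimes\id)\mu=s^{-1}\xi$, where $s : D\to D'$ is a fiberwise equivalence and $\xi\in K_0(D')$.
Then $\Kir(D',\xi)$ is reciprocal to $\A$.

If $\B$ is any field reciprocal to $\A$, its fibers are reciprocal to $A$, hence isomorphic to $B$.
As a dual of $C_\A$, it is locally constant in $\bT_X$, and it is a Fell field by Lemma \ref{fell}.
The uniqueness of duals determines $\B$ up to unital isomorphism in $\bT_X$.
Proposition \ref{conc} finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $A$ and $B$ be reciprocal Kirchberg algebras.
For every compact metrizable space $X$, taking reciprocal fields defines a bijection
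$$T_X : \fC_A(X)\to\fC_B(X),$$
which is natural in $X$.
\end{thm}
\begin{proof}
By Lemma \ref{exist}, Proposition \ref{conc} and the remarks following Definition \ref{rec}, the map is well-defined and natural.
By Lemma \ref{sym}, the corresponding map $\fC_B(X)\to\fC_A(X)$ is its inverse.
\end{proof}

\begin{cor}\label{cuntz}
For every compact metrizable space $X$, the map $T_X$ is a bijection from the concordance classes of all fields of $\On$ onto those of all fields of $\Mn$.
We have $T_X[\cO]=[\B]$ if and only if $[1]_0\in K_0(\cO\ox\B)$ is sent to zero by some fiberwise equivalence.
For a finite CW-complex, $T_X$ is the map of \cite{S1}.
\end{cor}
\begin{proof}
The first assertion follows from Lemma \ref{fell}, 1).
The condition on $[1]_0$ means $u_{\cO\ox\B}=0$ in $\bT_X$, so it is necessary by Lemma \ref{sym}.
If it holds, $u_\B$ lifts to a morphism $\mu : \one\to C_\cO\ox\B$ of $\bT_X$.
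Each $\mu_x$ is an integer with $n\mu_x=n$.
Thus $\mu$ is an isomorphism, and hence a duality class.
When $\dim X<\infty$, the condition reads $[1]_0=0$, which is the characterization in \cite[Prop. 3.4]{S1}.
\end{proof}

We next show that the sets in Corollary \ref{cuntz} are not exhausted by locally trivial fields.
As in \cite{HRW, D2}, we use infinite tensor products.
Regard $C_0(0,1)$ as an ideal of $C[0,1]$, take a generator $\beta$ of $K_0(SC_0(0,1))\cong\mathbb{Z}$, and define a field over $[0,1]$ by
\begin{equation}\label{R}
\cR=\Kir(SC_0(0,1),\beta).
\end{equation}
The unital map $\mathbb{C}\to\cR$ is a KK-equivalence.
The fibers of $\cR$ satisfy the UCT and have $K_0=0$.
Therefore every infinite tensor product of fibers has trivial K-groups and is KK-contractible.

\begin{prop}\label{wild}
There is a compact metrizable space $X$ such that, for every $n\geq2$, each of $\fC_{\On}(X)$ and $\fC_{\Mn}(X)$ has continuum many elements containing no locally trivial field.
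\end{prop}
\begin{proof}
We use a variant of Borsuk's locally contractible compactum (see \cite{Bo}):
$$X=(Q\times\{0\})\cup\bigcup_{k\geq1}\Sigma_k\subset Q\times[0,1],\qquad \Sigma_k=\partial I^{2k+1}\times\{1/k\}.$$
Let $\cR_i$ be the $C(X)$-algebra which equals $C(\Sigma_k)$ over the finitely many $\Sigma_k$ with $2k<i$, and which is the pull-back of $\cR$ by the coordinate $x_i$ elsewhere.
Let $N\in\T_X$ be the tensor product over $C(X)$ of all $\cR_i$.
Its fibers over $Q\times\{0\}$ are KK-contractible, so the inclusion $j : \bigoplus_k N(\Sigma_k)\to N$ is a fiberwise equivalence.

By Bott periodicity, $N(\Sigma_k)$ is $KK_X$-equivalent to the ideal $C_0((0,1)^{2k}\times\{0,1\})$ of $C(\Sigma_k)$, and its unit corresponds to a generator of the K-theory on each of these two open faces.
Projecting onto one face, we obtain a morphism $g_k : N(\Sigma_k)\to C(\Sigma_k)\subset\one$ which sends $[1]_0$ to a generator $\beta_k$ of $\tilde{K}^0(\Sigma_k)$.
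For $\varepsilon\in\{0,1\}^{\mathbb{N}}$, let $g$ be the morphism with components $\varepsilon_kg_k$, and take an exact triangle
$$SL\to\bigoplus_k N(\Sigma_k)\xrightarrow{(j,-g)} N\oplus\one\xrightarrow{(a,b)} L.$$
Since $j$ is a fiberwise equivalence, so is $b$.
Put $\B_\varepsilon=\Kir(L,\, a[1_N]_0+nb[1]_0)$.
The class $[1_N]_0$ vanishes in every fiber, so $\B_\varepsilon$ is a field of $\Mn$.
Its restriction to $\Sigma_k$ is $\Kir(C(\Sigma_k),n+\varepsilon_k\beta_k)$.
As $n+\beta_k$ is not divisible by $n$, this restriction is trivial exactly when $\varepsilon_k=0$.
Concordant fields over $\Sigma_k$ are isomorphic, so the $\B_\varepsilon$ are mutually non-concordant.
By naturality, the class $T_X^{-1}[\B_\varepsilon]$ is also trivial over $\Sigma_k$ exactly when $\varepsilon_k=0$.

A locally trivial field $\A$ of $A=\On$ or $\Mn$ is trivial over $Q\times\{0\}$.
By (\ref{cont}), there is a unital morphism $A_Z\to\A|_Z$ over a neighborhood $Z$ of $Q\times\{0\}$, and it is automatically a fiberwise equivalence.
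Theorem \ref{K}, 3) shows that $\A$ is trivial over all but finitely many $\Sigma_k$.
So the sequences $\varepsilon$ with infinite support give the required classes.
\end{proof}

\section{Isomorphism classes over an ANR}
\begin{prop}\label{vanish}
Let $X$ be a compact ANR, and let $L$ be locally constant in $\T_X$.
Then $KK_X(N,L)=0$ for every null object $N$.
Consequently, $\T_X(M,L)\to\bT_X(M,L)$ is bijective for every $M$.
\end{prop}
\begin{proof}
The second assertion is a formal consequence of the first \cite[Lem. 9.1.5]{N}.

First, let $X=Q$ and $L=F_Q$.
Consider the locally compact space
$$P=\{(x,t)\in Q\times[1,\infty) \mid x_i=0\text{ for all } i>t\}$$
with the projection $p : P\to Q$.
We claim that
\begin{equation}\label{pull}
p^* : KK_Q(M,F_Q)\to KK_P(p^*M,C_0(P)\otimes F)
\end{equation}
is bijective for all $M\in\T_Q$.
Both sides are cohomological in $M$ and turn countable direct sums into products.
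By Lemma \ref{diag}, we may assume $M=C_0(U)\otimes G$ with $U\subset Q$ non-empty, open and convex.
Then (\ref{pull}) is the pull-back $RKK(U;G,F)\to RKK(p^{-1}U;G,F)$, where
$$RKK(Y;G,F)=KK_Y(C_0(Y)\otimes G,C_0(Y)\otimes F)$$
is a homotopy functor of $Y$ for arbitrary continuous maps (see \cite[Sec. 2]{Ka}).
The space $U$ is contractible, and so is $p^{-1}U$.
To see the latter, choose $k$ and a point $y\in U\cap I^k$.
Move $t$ to $\max(t,k)$, then move $x$ linearly to $y$, and finally contract $\{y\}\times[k,\infty)$.
This proves the claim.

Every compact subset of $P$ is finite dimensional.
For null $N$, Theorem \ref{K}, 3) therefore shows that $(p^*N)(W)$ is $KK_P$-contractible for every relatively compact open set $W$.
By Lemma \ref{ind}, $p^*N$ is $KK_P$-contractible, and (\ref{pull}) gives $KK_Q(N,F_Q)=0$.

Next, let $X\subset Q$ be a compact ANR and $\sigma\in KK_X(N,F_X)$.
Take a retraction $r : O\to X$ from an open neighborhood.
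Extended by zero, $r^*N$ is a null object of $\T_Q$.
Hence $r^*\sigma : r^*N\to C_0(O)\otimes F\subset F_Q$ vanishes, and so does its restriction $\sigma$ to $X$.

Finally, let $L$ be locally constant.
For all sufficiently small open sets $U$, (\ref{adj}) gives $KK_X^*(N(U),L)\cong KK_X^*(N(U),F_X)=0$.
The Mayer--Vietoris triangle and Lemma \ref{ind} yield $KK_X(N,L)=0$.
\end{proof}

\begin{cor}\label{hull}
Over a compact ANR, every Fell field $\A$ of $A$ is concordant to a locally trivial field $\A_0$, which is unique up to isomorphism.
Moreover, there is an embedding $\A\to\A_0$ which is a fiberwise equivalence.
\end{cor}
\begin{proof}
There are a finite polyhedron $Y$ and maps $a : X\to Y$, $b : Y\to X$ with $ba$ homotopic to the identity (see \cite{Bo}).
Thus $\A$ is concordant to $\A_0=a^*b^*\A$, which is locally trivial because $\dim Y<\infty$.
By Propositions \ref{conc} and \ref{vanish}, there is a unital fiberwise equivalence $\A\to\A_0$ in $\T_X$.
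The same propositions show that concordant locally trivial fields are unitally isomorphic in $\T_X$.
Now apply Theorem \ref{K}, 2).
\end{proof}

Consider triples $(\B,N,\xi)$, where $\B$ is a locally trivial field of $B$, $N\in\T_X$ is null, and $\xi\in K_0(N\ox\B)$.
Two triples are \emph{equivalent} if there are an isomorphism $\B\to\B'$ and a $KK_X$-equivalence $N\to N'$ whose tensor product sends $\xi$ to $\xi'$.

\begin{thm}\label{class}
Let $A$ and $B$ be reciprocal Kirchberg algebras, and let $X$ be a compact ANR.
There is a natural bijection between $\fF_A^\infty(X)$ and the set of equivalence classes of triples $(\B,N,\xi)$.
If $\A$ corresponds to $(\B,N,\xi)$, then $T_X[\A]=[\B]$.
\end{thm}
\begin{proof}
By Theorem \ref{K} and the uniqueness of cones, $\A\mapsto(C_\A,e_\A)$ is a bijection from the isomorphism classes of $\Oi$-stable fields onto the isomorphism classes of pairs $(J,v)$, where $v : J\to\one$ is a morphism of $\T_X$.

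Given a triple, let $D$ be the dual of $\B$ in $\T_X$, which is locally constant by Lemma \ref{dual}.
Under $K_0(R\ox\B)\cong\T_X(D,R)$, the classes $[1_\B]_0$ and $\xi$ become morphisms $w : D\to\one$ and $\zeta : D\to N$.
Take an exact triangle
$$SN\to J\xrightarrow{g} D\xrightarrow{\zeta} N,$$
and let $\A$ be the field corresponding to $(J,wg)$.
Since $g$ is a fiberwise equivalence, $\B$ is reciprocal to $\A$.
By Lemmas \ref{sym} and \ref{exist}, $\A$ is a Fell field of $A$, and $T_X[\A]=[\B]$.
Its isomorphism class depends only on the equivalence class of the triple, and the construction commutes with pull-backs.

To prove surjectivity, let $[\A]\in\fF_A^\infty(X)$.
Corollary \ref{hull} gives a locally trivial field $\B$ reciprocal to $\A$.
With $D$ and $w$ as above, there is an isomorphism $g : C_\A\to D$ in $\bT_X$ with $wg=e_\A$.
By Proposition \ref{vanish} for $L=D$ and $L=\one$, both $g$ and this equation lift to $\T_X$.
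The cone $D\to N$ of $g$ provides a triple which is sent to $\A$.

To prove injectivity, suppose that two triples admit an isomorphism $\phi : J\to J'$ with $w'g'\phi=wg$.
By Proposition \ref{vanish}, the isomorphism $g'\phi g^{-1}$ of $\bT_X$ lifts to an isomorphism $\psi : D\to D'$ of $\T_X$, and the equations $\psi g=g'\phi$ and $w'\psi=w$ hold in $\T_X$.
Completing $(\phi,\psi)$ to a morphism of triangles, we get an isomorphism $\nu : N\to N'$ with $\nu\zeta=\zeta'\psi$.
The transpose $\theta : \B\to\B'$ of $\psi^{-1}$ is a unital $KK_X$-equivalence with $(\nu\otimes\theta)\xi=\xi'$.
It is induced by an isomorphism by Theorem \ref{K}, 2).
\end{proof}

\begin{cor}\label{prod}
For every compact ANR $X$, there is a natural bijection
$$\fF^\infty_{\On}(X)\cong[X,\BAut(\Mn)]\times\fF^\infty_{\cO_2}(X),$$
whose first component is given by $T_X$.
\end{cor}
\begin{proof}
A locally trivial field $\B$ of $\Mn$ is locally isomorphic to $\one$ in $\T_X$.
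Its duality class is thus locally invertible, and it is invertible by the Mayer--Vietoris triangle.
So $N\mapsto N\ox\B$ is a self-equivalence of the category of null objects.
It follows that $(\B,N,\xi)\mapsto(\B,(N\ox\B,\xi))$ identifies the equivalence classes of triples with the pairs consisting of an isomorphism class $[\B]$ and an isomorphism class of a null object with a distinguished element of $K_0$.
Since $\cO_2$ is the only KK-contractible unital Kirchberg algebra, Theorem \ref{K} identifies the set of the latter classes with $\fF^\infty_{\cO_2}(X)$.
\end{proof}

\section{Non-existence of a natural bijection between isomorphism classes}
We give two independent arguments.
The first uses only the Hilbert cube, and the second applies also to fields which are not $\Oi$-stable.

\begin{thm}\label{nogo1}
For any $n\geq1$, no bijection $\fF^\infty_{\On}(Q)\to\fF^\infty_{\Mn}(Q)$ commutes with the pull-backs by all continuous maps $Q\to Q$.
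\end{thm}
\begin{proof}
Such a bijection would extend to a natural bijection over all spaces $Y$ homeomorphic to $Q$.
It would preserve the trivial field, which is the pull-back of any field by a constant map.
Hence it would preserve the following three notions, where $A=\On$ or $\Mn$.

For $a,b\in\fF_A^\infty(Y)$, write $a\preceq b$ if some element of $\fF_A^\infty(Y\times[0,1])$ restricts to $a$ at $t=0$ and to $b$ at every $t>0$.
Call $b$ \emph{essential} if $A_Y\preceq b$ fails.
Call $a_1,a_2\in\fF_A^\infty(Q)$ \emph{compatible} if there is an essential $c\in\fF_A^\infty(Q^3)$ with $\mathrm{pr}_i^*a_i\preceq c$ for $i=1,2$.

If there is a unital morphism $\A\to\A'$, it is induced by an embedding, and the field $\{f\in C([0,1],\A') \mid f(0)\in\A\}\otimes\Oi$ shows $\A\preceq\A'$.
If $\A\preceq\A'$, then (\ref{cont}) shows that each of the relations $m[1]_0=0$ and $[1]_0\in nK_0$ passes from $\A$ to $\A'$.
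By these two facts and the UCT, a field of $\On$ is essential if and only if $n[1]_0\neq0$, and a field of $\Mn$ is essential if and only if $[1]_0\notin nK_0$.

Let $N=\cR^{\otimes\infty}\in\T_Q$, with $\cR$ as in (\ref{R}).
It is null, and the unital map $\mathbb{C}\to N$ is a KK-equivalence.
For a prime $q\nmid n$, the field
$$\A_q=\Kir\big((\On)_Q\oplus(N\otimes\cO_{q+1}),\ ([1]_0,[1]_0)\big)$$
is a field of $\On$ whose unit class has order $nq$, so it is essential.
If $\mathrm{pr}_1^*\A_q\preceq c$ and $\mathrm{pr}_2^*\A_{q'}\preceq c$ with $q\neq q'$, the unit class of $c$ is annihilated by $nq$ and $nq'$, hence by $n$.
Thus $\fF^\infty_{\On}(Q)$ has infinitely many essential elements which are pairwise incompatible.

We show that $\fF^\infty_{\Mn}(Q)$ has no such family.
For an essential field $\B$, the set $J(\B)=\{m\in\mathbb{Z} \mid m[1]_0\in nK_0(\B)\}$ is a proper ideal containing $n$.
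There are finitely many such ideals, so it suffices to prove that essential fields $\B_1,\B_2$ with $J(\B_1)=J(\B_2)$ are compatible.
Let $P\in\T_{Q^2}$ be the cone of $(u,-u) : \one\to\mathrm{pr}_1^*\B_1\oplus\mathrm{pr}_2^*\B_2$, and let $\xi\in K_0(P)$ be the common image of the two units.
Since $Q$ is contractible, we have
$$K_0(P)=(K_0(\B_1)\oplus K_0(\B_2))/\mathbb{Z}([1]_0,-[1]_0).$$
If $\xi\in nK_0(P)$, there is $m\in\mathbb{Z}$ with $1-m\in J(\B_1)$ and $m\in J(\B_2)$, which is impossible.
Therefore
$$c=\Kir\big(C(Q^3)\oplus(P\otimes N),\ (n,\xi\otimes[1_N]_0)\big)$$
is an essential field of $\Mn$ over $Q^3$.
By Corollary \ref{hull}, there are morphisms $\B_i\to C(Q)$ sending $[1]_0$ to $n$.
Together with the morphisms into $P\otimes N$, they give unital morphisms $\mathrm{pr}_i^*\B_i\to c$.
So $\B_1$ and $\B_2$ are compatible.
\end{proof}

The space in the next lemma comes from the constructions of Taylor \cite{T} and Keesling \cite{Ke}.
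We recall them in order to verify 2).

\begin{lem}\label{TK}
For every odd prime $q$, there are a compact metrizable space $X$ with $K^1(X)\cong\mathbb{Z}/q$ and a continuous surjection $c : Q\to X$ with the following properties.

1) The unital map $\mathbb{C}\to C(c^{-1}(x))$ is a KK-equivalence for every $x\in X$.

2) For every open $V\subset X$, the map $K_*(C_0(V))\to K_*(C_0(c^{-1}V))$ becomes bijective after inverting $q$.
\end{lem}
\begin{proof}
By \cite[Th. 1.7]{Ad}, there are a pointed finite complex $(Y,*)$ with $\tilde{K}^0(Y)=\mathbb{Z}/q$ and $K^1(Y)=0$, an even number $d>0$, and a map from the $d$-fold suspension of $Y$ to $Y$ inducing an isomorphism in K-theory.
We view it as a map $\alpha : I^d\times Y\to Y$ sending $(\partial I^d\times Y)\cup(I^d\times\{*\})$ to $*$.

Let $Q'$ be a second Hilbert cube, and put $O_k=\{x\in Q' \mid 0<x_i<1\text{ for } i\leq kd\}$.
Let $\Gamma_k$ be obtained from $Q'\times Y$ by collapsing each $\{x\}\times Y$ with $x\notin O_k$ to a point.
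Let $\Gamma$ be the inverse limit along the maps
$$\Gamma_{k+1}\to\Gamma_k,\qquad (x,y)\mapsto(x,\alpha(x_{kd+1},\dots,x_{kd+d},y)).$$
The projection $f : \Gamma\to Q'$ has a section given by $*$.
For every open or closed $Z\subset Q'$, we obtain
$$K_*(C_0(f^{-1}Z))=K_*(C_0(Z))\oplus\varinjlim_k K_*\big(C_0(Z\cap O_k)\otimes C_0(Y\setminus\{*\})\big).$$
The second summand is a $q$-primary torsion group by the K\"unneth formula.
It vanishes if $Z$ is a point, because every $\alpha(s,\cdot)$ is null-homotopic.
For $Z=Q'$, the connecting maps are induced by suspensions of the Adams map, so $\tilde{K}^0(\Gamma)=\mathbb{Z}/q$.

Embed $\Gamma$ in $Q$, put $X=Q\cup_f Q'$, and let $c : Q\to X$ be the quotient map.
Its fibers are points or fibers of $f$, which gives 1).
It maps $Q\setminus\Gamma$ homeomorphically onto $X\setminus Q'$, so 2) follows from the five lemma for the extension $C_0(V\setminus Q')\to C_0(V)\to C_0(V\cap Q')$.
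Finally, $K^1(X)\cong K^1(X,Q')\cong K^1(Q,\Gamma)\cong\tilde{K}^0(\Gamma)$.
\end{proof}

\begin{thm}\label{nogo2}
For every $n\geq1$, there is a closed subset $X$ of a Hilbert cube $H$ such that every field of $\On$ over $X$ extends to a field of $\On$ over $H$, while some $\Oi$-stable field of $\Mn$ over $X$ does not extend to a field of $\Mn$ over $H$.
In particular, there is no natural surjection $\fF_{\On}\to\fF_{\Mn}$ on the category of compact metrizable spaces.
\end{thm}
\begin{proof}
Take $c : Q\to X$ from Lemma \ref{TK} for an odd prime $q\nmid n$, and embed $X$ in $H$.
We regard $C(Q)$ as a $C(X)$-algebra via $c$.

Let $\cO$ be a field of $\On$ over $X$.
By Corollary \ref{hull}, $c^*\cO$ embeds into the trivial field over $Q$.
So we have unital $C(X)$-linear $*$-homomorphisms
$$\cO\xrightarrow{h} C(Q)\otimes\On\xleftarrow{g} C(X)\otimes\On,$$
where $g$ is induced by $c$.
By Lemma \ref{TK}, 2), the K\"unneth formula and the UCT, $g$ is a KK-equivalence over every open subset of $X$.
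Lemma \ref{diag} shows that $g^c$ is invertible and that $(g^c)^{-1}h^c$ defines a unital morphism $\cO\to C(X)\otimes\On$ in $\T_X$.
By Theorem \ref{K}, 2), we may assume $\cO\subset C(X)\otimes\On$.
Then $\{a\in C(H,\On) \mid a|_X\in\cO\}$ is a field of $\On$ extending $\cO$.

Now put $\B=\Kir(C(Q)^c,n)$, where $K_0(C(Q)^c)$ is identified with $K^0(Q)=\mathbb{Z}$.
By Lemma \ref{diag}, 1) and Lemma \ref{TK}, 1), it is a field of $\Mn$ over $X$ with $K_1(\B)=0$.
If it extended to $H$, Corollary \ref{hull} would give an embedding $\B\to C(X)\otimes\Mn$.
The composition $C(X)\to\B\to C(X)\otimes\Mn$ induces multiplication by $n$ on $K^1(X)\cong\mathbb{Z}/q$.
This non-zero map cannot factor through $K_1(\B)=0$.

Thus the restriction from $H$ to $X$ is surjective for $\fF_{\On}$ and not for $\fF_{\Mn}$, which rules out a natural surjection.
\end{proof}

\end{document}
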